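\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Bifurcation diagrams as analytic moduli for hyperbolic polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic analytic unfolding of any hyperbolic polycycle with at least three saddles is determined, up to analytic orbital equivalence, by its bifurcation diagram. If the return map is not the identity, it suffices to know the parity of the number of limit cycles as a function of the parameters. In particular, this parity determines the analytic moduli of a parabolic return map. In the absence of strong resonances, even the $C^\infty$ type of the diagram is a complete analytic invariant. No Diophantine condition is needed, and the number three is optimal.
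\end{abstract}

\maketitle

\section{Introduction}

The first return map of a hyperbolic polycycle of an analytic planar vector field is a Dulac germ \cite{Il}. Marde\v si\'c and Resman \cite{MR} classified parabolic Dulac germs by a doubly infinite sequence of horn maps. One of their motivations came from limit cycles. They suggested that these moduli, suitably unfolded, should carry information on bifurcations that is missed by Mourtada's normal form \cite{Mo}, a composition of powers and translations.

For regular germs, analytic moduli and bifurcations are unrelated. The unfolding of a multiple limit cycle has functional moduli \cite{MRR}. Yet, by the Weierstrass preparation theorem, the bifurcation diagram of a generic unfolding is just the discriminant of a polynomial.

We show that the opposite holds for polycycles with at least three saddles: \emph{the bifurcation diagram is a complete analytic modulus of the unfolding}. Counting real limit cycles, even modulo two, recovers the analytic class of every saddle, the way the saddles are glued, and the dependence of all this on the parameters. The polycycle itself is arbitrary. It may be parabolic, and its saddles may be resonant or non-linearizable.

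The closest earlier result is due to Panazzolo, Resman and Teyssier \cite{PRT}, who show that a single saddle loop is determined by its return map. Unfoldings of one resonant saddle are classified in \cite{RC}, and \'Ecalle--Voronin moduli are read from an orbit in \cite{KMRR}. All these works start from data in the phase space, while we use only a subset of the parameter space. Numerical and functional invariants of bifurcations were found in \cite{IKS}. They come from separatrices that wind around a polycycle, and they are not claimed to be complete. Our statement is analogous to Wirthm\"uller's theorem on singularities determined by their discriminant \cite{Wi}.

The proof has two parts. First, the parameters with a separatrix loop form a hypersurface so transcendental that its asymptotic expansion contains the phase variable. This gives formal conjugacies of the holonomies. Second, a broken connection carries two holonomies with different fixed points. After a blow-up, the group they generate contains two independent translations, and this forces convergence. This part is in the spirit of the formal rigidity of non-abelian groups of germs \cite{CM}. The idea of proving convergence after a blow-up goes back to \cite{MM}.

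We do not treat saddle-nodes, and we obtain no bound on the cyclicity. For recent work on the number of limit cycles, see \cite{OAI,LQS}.

\section{Main definitions}\label{sec:def}

Let $X=(X_\mu)$, $\mu\in(\R^N,0)$, be a real analytic family of planar vector fields. We say that $X$ \emph{unfolds a hyperbolic polycycle} $\Gamma$ if $\Gamma$ is a simple closed curve made of distinct hyperbolic saddles $p_j$ of $X_0$, $j\in\mathbb Z/n\mathbb Z$, and of orbits $\gamma_j$ from $p_j$ to $p_{j+1}$, and if a first return map is defined on one side of $\Gamma$. We denote by $\lambda_j(\mu)>0$ the absolute value of the ratio of the stable to the unstable eigenvalue at $p_j$.

Let $\Sigma_j$ be an analytic transversal to $\gamma_j$. We give it an analytic coordinate $x$, depending analytically on $\mu$, which vanishes on the stable separatrix of $p_{j+1}$ and is positive on the side of the return map. The unstable separatrix of $p_j$ meets $\Sigma_j$ at a point $x=\eps_j(\mu)$. The \emph{corner map} from $\Sigma_{j-1}$ to $\Sigma_j$ is
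$$
D_j(x,\mu)=\eps_j(\mu)+d_j(x,\mu),\qquad x\ge0,\quad d_j(0,\mu)=0 .
$$
It is continuous, strictly increasing in $x$, and analytic for $x>0$. The return map on $\Sigma_0$ is $P_\mu=D_n\circ\cdots\circ D_1$. Compositions, inverses and primes always refer to the phase variable, and we often omit $\mu$.

\begin{defi}[Generic unfoldings]
The unfolding $X$ is \emph{generic} if the functions $\eps_1,\dots,\eps_n$, together with those $\lambda_j$ for which $\lambda_j(0)\in\mathbb Q$, have linearly independent differentials at $0$.
\end{defi}

This puts no condition on $X_0$. Set $\delta_j=\lambda_j-\lambda_j(0)$ if $\lambda_j(0)\in\mathbb Q$, and $\delta_j=1$ otherwise. For a generic unfolding we use coordinates $\mu=(\eps,\nu)$ such that the non-constant $\delta_j$ are among the coordinates $\nu$. A point of $S=\{\eps=0\}$ is \emph{non-resonant} if all $\lambda_j$ are irrational there. By Baire's theorem, such points are dense in $S$.

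A \emph{closed chain} is a family of small numbers $x_j\ge0$ such that
\begin{equation}\label{eq:chain}
x_j=\eps_j+d_j(x_{j-1},\mu),\qquad j\in\mathbb Z/n\mathbb Z .
\end{equation}
If all $x_j$ are positive, it describes a periodic orbit of $X_\mu$. Otherwise it describes a polycycle of $X_\mu$, whose vertices are the saddles $p_j$ with $x_{j-1}=0$.

\begin{defi}[Polycycle locus]
The \emph{polycycle locus} $\Lambda$ of $X$ is the germ at $0$ of the set of $\mu$ for which there is a closed chain with some $x_j=0$.
\end{defi}

This is the only part of the bifurcation diagram that we use. If $P_0\neq\mathrm{id}$, then $P_0$ has no fixed point in some interval $(0,r]$, by Ilyashenko's theorem \cite{Il}. We then denote by $Z(\mu)$ the number of isolated fixed points of $P_\mu$ in $(0,r)$, that is, the number of limit cycles born from $\Gamma$. The germ of $Z$ at $0$ does not depend on $r$.

Objects attached to a second unfolding $\wt X$ carry a tilde.

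\begin{defi}[Analytic equivalence]
Let $\varphi$ be a germ of analytic diffeomorphism of $(\R^N,0)$. We say that $X$ and $\wt X$ are \emph{analytically equivalent over $\varphi$} if there is an analytic family of diffeomorphisms $\Phi_\mu$, defined on a fixed neighborhood of $\Gamma$, such that $\Phi_0(\Gamma)=\wt\Gamma$ and $\Phi_\mu$ maps orbits of $X_\mu$ to orbits of $\wt X_{\varphi(\mu)}$. The direction of time may be reversed.
\end{defi}

\section{Main theorems}

\begin{thmA}[The bifurcation diagram is a complete invariant]
Let $X$ and $\wt X$ be generic unfoldings of hyperbolic polycycles, the first of which has $n\ge3$ saddles. Let $\varphi$ be a germ of analytic diffeomorphism between their parameter spaces. The following are equivalent:
\begin{enumerate}
\item $X$ and $\wt X$ are analytically equivalent over $\varphi$;
\item $\varphi(\Lambda)=\wt\Lambda$.
\end{enumerate}
If neither $P_0$ nor $\wt P_0$ is the identity, they are also equivalent to each of:
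\begin{enumerate}
\item[(3)] $\wt Z\circ\varphi=Z$;
\item[(4)] $\wt Z\circ\varphi$ and $Z$ have the same parity almost everywhere near $0$.
\end{enumerate}
\end{thmA}

We call the saddle $p_j$ \emph{strongly resonant} if $2\lambda_j(0)$ or $2/\lambda_j(0)$ is an integer.

\begin{thmB}[Smooth rigidity of bifurcation diagrams]
Let $X$ and $\wt X$ be as in Theorem~A, and suppose that $\Gamma$ has no strongly resonant saddle. Let $\psi$ be a germ of $C^\infty$ diffeomorphism with $\psi(\Lambda)=\wt\Lambda$. Then, for every $k\ge1$, the unfoldings are analytically equivalent over an analytic diffeomorphism with the same $k$-jet as $\psi$.
\end{thmB}

By Proposition~\ref{prop:parity}, the hypothesis on $\psi$ again follows from equality of parities. For strongly resonant saddles and a merely smooth $\psi$, we obtain only a formal conjugacy (Proposition~\ref{prop:formal}).

\begin{cory}\label{cor:horn}
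Let $\Gamma$ be a hyperbolic polycycle with at least three saddles and with a parabolic return map $P_0\ne\mathrm{id}$. Direct time so that $P_0$ is attracting. Then the parity of the number of limit cycles in any generic unfolding of $\Gamma$ determines the formal invariants and the horn maps of $P_0$, as defined in \cite{MR}.
\end{cory}

\begin{example}[Three saddles are needed]
For $n=1$, the locus $\Lambda$ is always a smooth hypersurface, so it does not even determine $\lambda_1$.

For $n=2$, take two linear saddles with constant irrational ratios. Glue them along flow boxes by increasing analytic germs $k_j(y,\mu)$, so that $D_j(x)=k_j(x^{\lambda_j})$. The resulting family of annuli embeds analytically in the plane by \cite{Gr}. Compare
$$
k_1=\eps_1+y,\quad k_2=\eps_2+y\qquad\text{with}\qquad \wt k_1=(\eps_1+y)(1+y),\quad \wt k_2=k_2 .
$$
The germs $k_1$ and $\wt k_1$ have the same zero and the same value at $y=0$, so $\Lambda=\wt\Lambda$. At $\mu=0$, the two holonomies on each transversal (see Section~\ref{sec:hol}) commute in the first family. Those on $\Sigma_1$ do not commute in the second. Hence the families are not equivalent.
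\end{example}

\section{Corner maps and holonomies}\label{sec:hol}

The complexified transversal $\Sigma_j$ carries two germs of diffeomorphisms, holomorphic in $(x,\mu)$ near $(0,0)$. They are the holonomy $f_j$ of the stable separatrix of $p_{j+1}$ and the holonomy $g_j$ of the unstable separatrix of $p_j$, transported along $\gamma_j$:
\begin{align*}
f_j(x)&=a_jx+O(x^2), & a_j&=e^{2\pi\ii/\lambda_{j+1}},\\
g_j(\eps_j+y)&=\eps_j+b_jy+O(y^2), & b_j&=e^{2\pi\ii\lambda_j}.
\end{align*}
The formal linearizations $K_j(x)=x+\cdots$ and $L_j(y)=c_jy+\cdots$ of the two holonomies of $p_j$ are defined by
$$
K_j\circ f_{j-1}=a_{j-1}K_j,\qquad g_j\big(\eps_j+L_j(y)\big)=\eps_j+L_j(b_jy),
$$
with $c_j$ as in Proposition~\ref{prop:corner} below. The only divisors in the recursions for their coefficients are $a_{j-1}^k-a_{j-1}$ and $b_j^k-b_j$, $k\geq2$. Each of them is a unit of $\C\{\mu\}$, or a unit times $\delta_j$. Therefore
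\begin{equation}\label{eq:poles}
\text{the coefficients of }K_j^{\pm1}\text{ and }L_j^{\pm1}\text{ belong to }\C\{\mu\}[1/\delta_j].
\end{equation}

\begin{prop}\label{prop:corner}\
\begin{enumerate}
\item As $x\to0$, we have $d_j=c_j(\mu)x^{\lambda_j(\mu)}(1+o(1))$ and $\partial_\mu d_j\to0$, uniformly in $\mu$. The function $c_j$ is positive and analytic.
\item The series $K_j$ and $L_j$ are real. If $\lambda_j(\mu^0)\notin\mathbb Q$, then
$$
d_j(x)\sim L_j\big(K_j(x)^{\lambda_j}\big),\qquad d_j^{-1}(x)\sim K_j^{-1}\big(L_j^{-1}(x)^{1/\lambda_j}\big).
$$
That is, for each $M$, long enough truncations of the series give an error $O(x^M)$, uniformly for $\mu$ in a neighborhood of $\mu^0$ that depends on $M$.
\end{enumerate}
\end{prop}

This is classical. The argument is recalled in the Appendix.

\begin{defi}[Conjugacies]
Let $\varphi$ be a real formal diffeomorphism of $(\R^N,0)$, and evaluate all objects with a tilde at $\varphi(\mu)$. A \emph{formal conjugacy over $\varphi$} is a family $h_j\in\R[[x,\mu]]$, with $h_j'(0,0)>0$, such that for all $j$
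\begin{gather}
\wt\lambda_j=\lambda_j,\qquad h_j(0)=0,\qquad h_j(\eps_j)=\wt\eps_j,\label{eq:E1}\\
h_j\circ f_j=\wt f_j\circ h_j,\qquad h_j\circ g_j=\wt g_j\circ h_j,\label{eq:E2}\\
c_j\,h_j'(\eps_j)=\wt c_j\,h_{j-1}'(0)^{\lambda_j}.\label{eq:E3}
\end{gather}
\end{defi}

\begin{prop}\label{prop:glue}
If two generic unfoldings admit a formal conjugacy in which $\varphi$ and all $h_j$ converge, then they are analytically equivalent over $\varphi$.
\end{prop}

The proof, based on the theorem of Mattei and Moussu, is in the Appendix.

\section{The polycycle locus}\label{sec:locus}

Let $X$ be a generic unfolding. Since $\partial_\mu d_j$ is small, the equations \eqref{eq:chain} can be solved uniquely for $\eps$. This gives a continuous map
$$
\Theta:(x,\nu)\mapsto(\eps,\nu),\qquad x\in(\R_{\ge0}^n,0),
$$
which is analytic on the interior and on every open face of the orthant.

Two distinct closed chains with the same $\mu$ are strictly ordered in all coordinates, because the $D_j$ are strictly increasing. So at most one of them has a zero coordinate, and this chain tends to $0$ with $\mu$. Hence $\Theta$ restricts to a germ of homeomorphism from $\partial\R^n_{\ge0}\times S$ onto $\Lambda$.

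For a non-empty set $J$ of indices, let $\Lambda_J$ be the set of parameters with a polycycle whose vertices are exactly the $p_j$, $j\in J$. It is the image of an open face, and its closure is the union of the $\Lambda_{J'}$ with $J'\supseteq J$. We write $\Lambda_j$ and $\Lambda_{jk}$ when $J$ has one or two elements. Note that $\Lambda_{j,j+1}\subset\{\eps_j=0\}$. When $J$ omits only $j$, we call $\Lambda_J$ the \emph{edge} $E_j$. It is given by
\begin{equation}\label{eq:edge}
\eps_{j-1}>0,\qquad \eps_j=-d_j(\eps_{j-1},\mu),\qquad \eps_k=0\quad(k\ne j-1,j).
\end{equation}

For $\mu$ near a point of $\Lambda_J$, follow the unstable separatrix of each vertex in $J$ up to the transversal that precedes the next vertex in $J$. This marks a point $x_i(\mu)$ on each $\Sigma_i$, analytically in $\mu$. We call $s_k=x_{k-1}$, $k\in J$, the \emph{breaking functions}. Locally, $\Lambda_J$ is their common zero set.

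\begin{lem}\label{lem:break}
The breaking functions have independent differentials.
\end{lem}

\begin{proof}
We have $\eps_j=x_j$ for $j\in J$, and $\eps_j=x_j-d_j(x_{j-1},\mu)$ for $j\notin J$. By the implicit function theorem, $\eps$ is an analytic function of $(x,\nu)$. So $\mu\mapsto(x(\mu),\nu)$ is a local diffeomorphism.
\end{proof}

\begin{prop}[Parity determines the locus]\label{prop:parity}
Let $P_0\ne\mathrm{id}$. A small $\mu$ lies in $\Lambda$ if and only if each of its neighborhoods meets both $\{Z\text{ even}\}$ and $\{Z\text{ odd}\}$ in sets of positive measure.
\end{prop}

\begin{proof}
Put $m_{n-1}=0$ and $m_{j-1}=d_j^{-1}(\max\{m_j-\eps_j,0\})$ for $j=n-1,\dots,1$. The orbits that make a full turn are those that start at $x>m_0$. The function $\Delta(\mu)=P_\mu(m_0)-m_0$ is continuous, and its zero set is $\Lambda$. Near a point of $\Lambda_k$ it has the sign of $s_k$. So it takes both signs near every point of $\bigcup_k\Lambda_k$, which is dense in $\Lambda$.

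On the open orthant, the Jacobian of $\Theta$ is $1-\prod_j d_j'(x_{j-1})$ times a non-zero factor. By Sard's theorem, for almost every $\mu$ all zeros of $P_\mu(x)-x$ are simple. Also, $\Lambda$ has measure zero. For such a $\mu\notin\Lambda$, the number $Z(\mu)$ is finite, and it is odd exactly when $\Delta(\mu)$ and $P_0(r)-r$ have opposite signs.
\end{proof}

\begin{prop}[The locus determines the order of the saddles]\label{prop:strata}
Let $X$ and $\wt X$ be generic, with $n\geq 3$, and let $\psi$ be a germ of $C^\infty$ diffeomorphism with $\psi(\Lambda)=\wt\Lambda$. Then $\wt n=n$. After renumbering the saddles of $\wt X$ cyclically, and possibly reversing its time, we have $\psi(\Lambda_J)=\wt\Lambda_J$ for all $J$.
\end{prop}

\begin{proof}
We claim that $\Lambda$ is a $C^\infty$ hypersurface exactly at the points of $\bigcup_j\Lambda_j$. It is smooth there by Lemma~\ref{lem:break}. The non-smooth points form a closed set, so it remains to show that they are dense in each $\Lambda_{jk}$.

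A ratio $\lambda_i$ that is constant on $\Lambda_{jk}$ equals $\lambda_i(0)$, and is then irrational by genericity. So the points where $\lambda_j$ and $\lambda_k$ are irrational are dense in $\Lambda_{jk}$. Suppose that $\Lambda$ is smooth at such a point. Take a smooth curve $\mu(t)$ in $\Lambda$ that starts at this point, transversally to $\Lambda_{jk}$. By Lemma~\ref{lem:break}, one of $s_j,s_k$ vanishes to order one along it. The order of the other is an integer or infinite. For small $t>0$, the curve lies in $\Lambda_j$ or in $\Lambda_k$, say in $\Lambda_j$. There $s_k>0$, and $|s_j|$ is comparable to $d_k(s_k)$, because the passage from $\Sigma_k$ to $\Sigma_{j-1}$ is a local diffeomorphism. Thus $\log|s_j|/\log s_k$ tends to the irrational number $\lambda_k$. This contradiction proves the claim.

It follows that $\psi$ maps the connected sets $\Lambda_j$ bijectively to the sets $\wt\Lambda_k$. Intersecting their closures, we get $\wt n=n$ and $\psi(\Lambda_J)=\wt\Lambda_{\pi(J)}$ for a permutation $\pi$.

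Suppose that $k=\pi(j)$ and $l=\pi(j+1)$ are not adjacent. The function $\chi=\eps_j\circ\psi^{-1}$ vanishes on the closure of $\wt\Lambda_{kl}$, hence on $\wt S$ and on all edges $\wt E_m$ with $m\ne k,l$. Fix a non-resonant point of $\wt S$. By \eqref{eq:edge}, distinct monomials in $\wt\eps_{m-1},\wt\eps_m$ have distinct orders along $\wt E_m$. So the Taylor series of $\chi$ vanishes on the plane of these two coordinates. As $k$ and $l$ are not adjacent, these planes together contain all the $\wt\eps$-axes. Hence $d\chi=0$ at this point, which is false.

So $\pi$ is a rotation or a reflection of $\mathbb Z/n\mathbb Z$. Reversing time reverses the order of the saddles, and it preserves both genericity and $\wt\Lambda$.
\end{proof}

\section{Formal conjugacies from the polycycle locus}\label{sec:formal}

\begin{prop}\label{prop:formal}
Let $X$ and $\wt X$ be generic, with $n=\wt n\ge3$. Let $\psi$ be a germ of $C^\infty$ diffeomorphism such that $\psi(\Lambda_J)=\wt\Lambda_J$ for all $J$. Then there is a formal conjugacy over the Taylor series $\wh\psi$ of $\psi$ at $0$.
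\end{prop}

We work first at a fixed non-resonant point $(0,\nu)\in S$, and return to the origin in the last step. Until then, $\nu$ is frozen and smooth functions of $\mu$ are expanded as Taylor series in $\eps$.

\subsection{The expansion of a loop hypersurface}
Put $e_0=\eps_0$ and $e_j=-\eps_j$ for $2\le j\le n-1$, and consider the region where all $e_j>0$. The unstable separatrix of $p_0$ meets $\Sigma_1$ at
$$
A=\eps_1+d_1(e_0).
$$
The stable separatrix of $p_0$, followed backwards, meets $\Sigma_1$ at $B=B_1$, where
$$
B_{n-1}=0,\qquad B_{j-1}=d_j^{-1}(e_j+B_j).
$$
In this region, $\Lambda_0$ is given by $A=B$. Since $n\ge3$, each of the two separatrices passes at least one corner before it reaches $\Sigma_1$. We introduce the quantities
$$
U=e_0^{\lambda_1},\qquad V=e_2^{1/\lambda_2},\qquad z_j=\frac{e_{j+1}^{1/\lambda_{j+1}}}{e_j}\quad(2\le j\le n-2),\qquad \ell_j=\log e_j .
$$
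We use the same letters for independent formal variables, and put
$$
\mathcal B=\R[\ell][[e,U,V,z]].
$$

Take weights $\omega_j>0$ such that $\omega_{j+1}>\lambda_{j+1}(0,\nu)\,\omega_j$ for $2\le j\le n-2$. They form a non-empty open cone. A \emph{test curve} is given by $e_j=t^{\omega_j}$, $t\to0^+$, with $\eps_1(t)$ chosen so that $A=B$. Such an $\eps_1(t)$ exists by the intermediate value theorem, because $B-d_1(e_0)$ is bounded by a positive power of $t$, uniformly in $\eps_1$. The same bound holds for $\eps_1(t)$.

Along a test curve, each of $e_j,U,V,z_j$ is equivalent to a positive power of $t$. We say that a function of $t$ has \emph{expansion} $F\in\mathcal B$ if, for every $M$, all long enough truncations of $F$ approximate it up to $O(t^M)$.

\begin{lem}\label{lem:indep}
If the zero function has expansion $F\in\mathcal B$ along all test curves, then $F=0$.
\end{lem}

\begin{proof}
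The order in $t$ of a monomial in $e,U,V,z$ is a linear form in $\omega$. The coefficient of $\omega_0$ lies in $\mathbb Z+\lambda_1\mathbb Z$, and that of $\omega_j$, $j\geq2$, lies in $\mathbb Z+\lambda_j^{-1}\mathbb Z$. As the ratios are irrational, this form determines first the exponents of $U,V,z$, and then those of $e$.

Choose $\omega$ outside a countable union of proper algebraic sets. Then distinct monomials have distinct orders, and each non-zero coefficient of $F$ becomes a non-zero polynomial in $\log t$ under $\ell=\omega\log t$. If $F\ne0$, its term of lowest order cannot cancel.
\end{proof}

We also use \emph{degenerate} test curves, defined in the same way but with $e_0=U=0$. They lie in $\Lambda_{01}$. Lemma~\ref{lem:indep} holds for them, for series that do not involve $e_0,U,\ell_0$.

By Proposition~\ref{prop:corner} and descending induction on $j$, the quotient $B_j/e_j$ expands as $z_j$ times a series in $(\eps,z)$, for $2\le j\le n-2$. Hence $A$ and $B$ expand as
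\begin{equation}\label{eq:AB}
\wh A=\eps_1+L_1(\alpha U),\qquad \wh B=K_2^{-1}(\beta V),
\end{equation}
where $\alpha\in\R[[\eps]]$ and $\beta\in\R[[\eps,z]]$ are units, and
$$
\alpha=\big(K_1(e_0)/e_0\big)^{\lambda_1},\qquad \beta|_{z=0}=\big(L_2^{-1}(e_2)/e_2\big)^{1/\lambda_2}.
$$
The equation $\wh A=\wh B$ has a unique formal solution
$$
\eps_1=Q(e,U,V,z)=\beta(0)V-c_1U+\cdots,
$$
and $Q$ is the expansion of $\eps_1(t)$. Since $\beta(0)\ne0$, we may use $Q$ as a formal coordinate in place of $V$. Consequently,
\begin{equation}\label{eq:inj}
\text{the substitution $\eps_1=Q$ is injective on $\R[[\eps]]$.}
\end{equation}
The same holds after setting $e_0=U=0$, for series that do not involve $\eps_0$.

\subsection{Proof of Proposition~\ref{prop:formal}}
All objects with a tilde are evaluated at $\psi(\mu)$. The hypotheses are invariant under cyclic shifts, so anything proved for one index holds for all.

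\smallskip
\emph{Step 1. The connections.} The function $\wt\eps_0$ vanishes along degenerate test curves. By Lemma~\ref{lem:indep} and \eqref{eq:inj}, its Taylor series vanishes for $\eps_0=0$. Thus
$$
\wt\eps_j=u_j\eps_j,\qquad u_j\in\R[[\eps]].
$$
We have $u_j(0)\neq0$, because $\psi$ is a diffeomorphism and $\psi(S)=\wt S$. Now compare \eqref{eq:edge} on $E_j$ and on $\wt E_j=\psi(E_j)$. The signs give $u_{j-1}(0)>0$. The limit of $\log|\eps_j|/\log\eps_{j-1}$ gives $\wt\lambda_j=\lambda_j$ at $\eps=0$. In particular, $\psi(0,\nu)$ is non-resonant.

\smallskip
\emph{Step 2. The ratios.} The image of a test curve lies in $\wt\Lambda_0$ and has all $\wt e_j>0$. So $\wt A=\wt B$ along it. We expand both sides as in \eqref{eq:AB}. The identity
$$
\wt e_0^{\,\wt\lambda_1}=u_0^{\wt\lambda_1}\,U\exp\big((\wt\lambda_1-\lambda_1)\ell_0\big)
$$
and its analogues for $\wt e_j^{\,1/\wt\lambda_j}$ express the result in the variables without a tilde. By Step~1, these exponentials belong to $\R[\ell][[\eps]]$. Lemma~\ref{lem:indep} now gives
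\begin{equation}\label{eq:tilde}
\wt\eps_1+\wt L_1\Big(\wt\alpha\, U\exp\big((\wt\lambda_1-\lambda_1)\ell_0\big)\Big)=\wt K_2^{-1}(\wt\beta V)\qquad\text{for }\eps_1=Q.
\end{equation}
Here $\wt\alpha=(\wt K_1(\wt e_0)/e_0)^{\wt\lambda_1}$, and $\wt\beta$ is a unit that does not involve $\ell_0$. The series $Q$ does not involve $\ell_0$ either. Differentiating \eqref{eq:tilde} with respect to $\ell_0$ shows that $\wt\lambda_1-\lambda_1$ vanishes for $\eps_1=Q$. By \eqref{eq:inj}, we get $\wt\lambda_j=\lambda_j$ in $\R[[\eps]]$ for all $j$. So no logarithm occurs in \eqref{eq:tilde}, and $\wt\beta|_{z=0}=(\wt L_2^{-1}(\wt e_2)/e_2)^{1/\lambda_2}$.

\smallskip
\emph{Step 3. The phase variable.} Equation \eqref{eq:tilde} is now an identity in $\R[[\eps,U,V,z]]$ modulo $\wh A-\wh B$. Take a new variable $x$ and substitute
$$
z=0,\qquad U=L_1^{-1}(x-\eps_1)/\alpha,\qquad V=K_2(x)/\beta .
$$
Then $\wh A=\wh B=x$, so \eqref{eq:tilde} becomes an identity in $\R[[x,\eps]]$. For a general index it reads
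\begin{equation}\label{eq:h}
h_j(x):=\wt\eps_j+\wt L_j\big(\rho_j\,L_j^{-1}(x-\eps_j)\big)=\wt K_{j+1}^{-1}\big(\sigma_{j+1}K_{j+1}(x)\big),
\end{equation}
where
$$
\rho_j=\bigg(\frac{\wt K_j(\wt\eps_{j-1})}{K_j(\eps_{j-1})}\bigg)^{\lambda_j},\qquad
\sigma_j=\bigg(\frac{\wt L_j^{-1}(-\wt\eps_j)}{L_j^{-1}(-\eps_j)}\bigg)^{1/\lambda_j}.
$$
The first expression in \eqref{eq:h} maps $\eps_j$ to $\wt\eps_j$ and conjugates $g_j$ to $\wt g_j$. The second fixes $0$ and conjugates $f_j$ to $\wt f_j$. This proves \eqref{eq:E1} and \eqref{eq:E2}. Putting $x=0$ in \eqref{eq:h} gives $\rho_j=\sigma_j^{\lambda_j}$. Since $h_j'(\eps_j)=\rho_j\wt c_j/c_j$ and $h_{j-1}'(0)=\sigma_j$, this is \eqref{eq:E3}.

\smallskip
\emph{Step 4. Passage to the origin.} Now let $\nu$ vary, and let $\mathcal E$ be the ring of germs at $0$ of $C^\infty$ functions of $\nu$. By density of the non-resonant points, $\wt\eps_j=u_j\eps_j$ and $\wt\lambda_j=\lambda_j$ hold in $\mathcal E[[\eps]]$. Moreover $u_j>0$ at the origin, since $\psi$ is a diffeomorphism.

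By \eqref{eq:poles}, the first expression in \eqref{eq:h} belongs to $\mathcal E[1/\delta_j][[x,\eps]]$, and the second to $\mathcal E[1/\delta_{j+1}][[x,\eps]]$. The identities \eqref{eq:h} and \eqref{eq:E1}--\eqref{eq:E3} hold coefficientwise at non-resonant points. After clearing denominators, they therefore hold between germs in $\nu$, and between their Taylor series at $\nu=0$.

The resulting coefficients of $h_j$ lie in
$$
\R[[\nu]][1/\delta_j]\cap\R[[\nu]][1/\delta_{j+1}]=\R[[\nu]],
$$
because $\delta_j$ and $\delta_{j+1}$ are distinct coordinates, unless one of them is $1$. Thus $h_j\in\R[[x,\mu]]$. Finally, \eqref{eq:E1} gives $h_j'(0,0)=u_j(0)>0$. \hfill$\Box$

\section{Convergence of formal conjugacies}\label{sec:conv}

\begin{lem}[Rigidity of two translations]\label{lem:trans}
Let $t_1,t_2\in\C$ be linearly independent over $\R$. For $k=1,2$, let $W_k(\eta,\theta)$ and $\wt W_k(\eta,\theta)$ be holomorphic near $\C\times\{0\}\subset\C\times\C^d$, and equal to $\eta+t_k$ for $\theta=0$. For every large $R$, there is a function $H(\eta,\theta)$, holomorphic for $|\eta|<R$ and small $\theta$, with $H(\eta,0)=\eta$ and $H(0,\theta)=0$, which has the following property.

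Let $\wh\theta(\tau)$ be a formal map with $\wh\theta(0)=0$. Let $\wh H\in\C[\eta][[\tau]]$ satisfy $\wh H(\eta,0)=\eta$, $\wh H(0,\tau)=0$, and
$$
\wh H\circ W_k=\wt W_k\circ\wh H\quad\text{for }\theta=\wh\theta(\tau),\qquad k=1,2.
$$
Then $\wh H(\eta,\tau)=H(\eta,\wh\theta(\tau))$.
\end{lem}

\begin{proof}
Index the four maps $W_k^{\pm1}$ by their translation vectors $t\in\{\pm t_1,\pm t_2\}$, writing them as $W_t$, and do the same for $\wt W_t$. There is $\kappa>0$ such that $\min_t\mathrm{Re}(\bar t\eta)\le-2\kappa|\eta|$ for all $\eta$. Hence, for large $R$, the disc $\Omega=\{|\eta|<R\}$ is covered by the four sets
$$
\Omega_t=\{\eta\in\Omega:\ |\eta+t|<R-\kappa\}.
$$
Let $\mathcal H$ be the Hilbert space of square integrable holomorphic functions on $\Omega$ that vanish at $0$. Define
$$
\Psi(v,\theta)=\Big(\big(\mathrm{id}+v-\wt W_t^{-1}\circ(\mathrm{id}+v)\circ W_t\big)\big|_{\Omega_t}\Big)_t\in\bigoplus_tL^2(\Omega_t).
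$$
For small $\theta$, the sets $W_t(\Omega_t)$ stay in a compact subset of $\Omega$. So $\Psi$ is holomorphic near the origin of $\mathcal H\times\C^d$. We have $\Psi(0,0)=0$, and the partial differential in $v$ is
$$
Tv=\big((v-v(\cdot+t))|_{\Omega_t}\big)_t .
$$

The operator $v\mapsto(v|_{\Omega_t})_t$ is bounded below, and $T$ differs from it by a compact operator. So $T$ has closed range. If $Tv=0$, every value of $v$ is taken in the disc $|\eta|<R-\kappa$. By the maximum principle $v$ is constant, hence zero. Therefore $T$ has a bounded left inverse $T^-$.

By the implicit function theorem, the equation $T^-\Psi(v,\theta)=0$ has a holomorphic solution $v(\theta)$ with $v(0)=0$. Moreover, $v(\wh\theta(\tau))$ is the only solution of $T^-\Psi(v,\wh\theta(\tau))=0$ in $\mathcal H[[\tau]]$ without constant term. The series $\wh H-\mathrm{id}$ is such a solution. So we may take $H=\mathrm{id}+v(\theta)$.
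\end{proof}

We use the following theorem of Gabrielov and of Eakin and Harris \cite{Ga,EH}. \emph{Let $\Pi:(\C^d,0)\to(\C^d,0)$ be holomorphic, with Jacobian not identically zero. If $F$ is a formal series and $F\circ\Pi$ converges, then $F$ converges.}

\begin{prop}\label{prop:conv}
Let $X$ and $\wt X$ be generic, with $n\ge2$. Every formal conjugacy over an analytic $\varphi$ converges.
\end{prop}

\begin{proof}
We may assume $\varphi=\mathrm{id}$. Fix $j$, and write $f,g,a,b,h$ for $f_j,g_j,a_j,b_j,h_j$. Rescaling the coordinate on $\wt\Sigma_j$, we may assume $h'(0,0)=1$.

\smallskip
\emph{Step 1. Two words in the holonomies.} In the coordinate $\eta=x/\eps_j$, the holonomies become
\begin{equation}\label{eq:zoom}
F(\eta)=a\eta+O(\eps_j),\qquad G(\eta)=1+b(\eta-1)+O(\eps_j),
\end{equation}
where $O(\eps_j)$ denotes a holomorphic multiple of $\eps_j$. Let $w$ be a word in the commutator subgroup of the free group on $f,g$. The same word in the affine parts of $F$ and $G$ is a translation, by a vector $t_w(\mu)$. Thus
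$$
w'(0,0)=1,\qquad w(0,\mu)=\eps_j\big(t_w(\mu)+O(\eps_j)\big).
$$
For $w_0=[f,g]=fgf^{-1}g^{-1}$ we have $t_{w_0}=-(a-1)(b-1)$. Choose $w_1$ and $w_2$ by the first line of the following table that applies:
$$
\begin{array}{l|c|c|c}
 & w_1 & w_2 & t_{w_2}/t_{w_1}\\ \hline
a(0)\notin\R & w_0 & fw_0f^{-1} & a\\
b(0)\notin\R & w_0 & gw_0g^{-1} & b\\
a(0),b(0)\in\{\pm1\} & [f^2,w_0] & [g^2,w_0] & (b^2-1)/(a^2-1)
\end{array}
$$
In every case, $t_{w_1}$ is a unit times a monomial $q$ in $\delta_j$ and $\delta_{j+1}$.

\smallskip
\emph{Step 2. A blow-up.} We define a holomorphic change of parameters $\mu=\pi(\tau)$, with $\pi(0)=0$ and with Jacobian not identically zero.

In the third case of the table, $\delta_j$ and $\delta_{j+1}$ are distinct coordinates. The ratio $t_{w_2}/t_{w_1}$ equals $\delta_j/\delta_{j+1}$ times a unit whose value at $0$ is $-\lambda_{j+1}(0)^2$. In this case we substitute $\delta_j=(\ii+\zeta)\delta_{j+1}$, with a new variable $\zeta$. In all three cases, the ratio is now holomorphic, with a non-real value at $0$.

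Next substitute $\eps_j=q\xi$, with a new variable $\xi$, and put $m=q^2\xi$. Then $m(0)=0$ and
$$
w_k(0,\pi(\tau))=m(\tau)\big(t_k+O(\tau)\big),\qquad k=1,2,
$$
where $t_1,t_2$ are linearly independent over $\R$. The same formula holds for the corresponding words $\wt w_k$ in $\wt f,\wt g$. Indeed, $\wt w_k(0,\mu)=h(w_k(0,\mu),\mu)$, and formal divisibility of convergent series implies convergent divisibility.

\smallskip
\emph{Step 3. Conclusion.} Put
$$
W_k=\frac{w_k(m\eta,\pi(\tau))}{m},\qquad
\wt W_k=\frac{\wt w_k(m\eta,\pi(\tau))}{m},\qquad
\wh H=\frac{h(m\eta,\pi(\tau))}{m}.
$$
These satisfy the hypotheses of Lemma~\ref{lem:trans}, with $\wh\theta(\tau)=\tau$. So $\wh H$ converges. Hence $h\circ\Pi$ converges, where $\Pi(\eta,\tau)=(m(\tau)\eta,\pi(\tau))$. The Jacobian of $\Pi$ is not identically zero, so $h$ converges.
\end{proof}

\section{Proof of Theorem A: the diagram is a complete invariant}

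An analytic equivalence preserves polycycles and limit cycles near $\Gamma$. So (1) implies (2) and (3). Clearly (3) implies (4), and (4) implies (2) by Proposition~\ref{prop:parity}.

Assume (2). By Proposition~\ref{prop:strata}, we may suppose that $\varphi(\Lambda_J)=\wt\Lambda_J$ for all $J$. Proposition~\ref{prop:formal} gives a formal conjugacy over $\varphi$. It converges by Proposition~\ref{prop:conv}, and Proposition~\ref{prop:glue} gives (1). \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:horn}.}
Suppose that two such unfoldings have the same parity function. By Theorem~A, their attracting return maps are conjugate by an increasing real germ that is analytic at $0$. This germ is holomorphic on a standard quadratic domain, and its Taylor series is a formal conjugacy. So, after normalization, the return maps are analytically conjugate in the sense of \cite[Definition 2.4]{MR}. By \cite[Theorem B]{MR}, they have the same formal invariants and the same horn maps, up to the identifications made there. \hfill$\Box$

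\section{Proof of Theorem B: smooth changes of parameters}

By Propositions~\ref{prop:strata} and~\ref{prop:formal}, there is a formal conjugacy $(\wh h_j)$ over $\wh\psi$. We replace $\wh\psi$ by a convergent map using Artin's theorem \cite{Ar}: \emph{a formal solution of a system of real analytic equations can be approximated to any finite order by convergent solutions.} The series $K_j$ and $L_j$ may diverge, so \eqref{eq:h} is not such a system. Lemma~\ref{lem:trans} provides one.

\smallskip
\emph{Step 1. Convergent equations.} Treat $\theta=(\mu,\wt\mu)$ as independent variables. Let $F_j,G_j$ be the rescaled holonomies \eqref{eq:zoom}. Let $\wt F_j,\wt G_j$ be those of $\wt X_{\wt\mu}$, rescaled by $\wt\eps_j(\wt\mu)$. For $\theta=0$, the two pairs are the same pair of affine maps.

As there are no strong resonances, $a_j(0)$ and $b_j(0)$ are not real. So Lemma~\ref{lem:trans} applies, without a blow-up, to $W_1=[F_j,G_j]$ and $W_2=F_jW_1F_j^{-1}$. Let $H_j(\eta,\mu,\wt\mu)$ be the function it provides, on a large disc. Consider the following equations for unknown functions $\wt\mu(\mu)$ and $u_j(\mu)>0$:
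\begin{equation}\label{eq:artin}
\begin{gathered}
\wt\lambda_j=\lambda_j,\qquad \wt\eps_j=u_j\eps_j,\qquad H_j(1)=1,\qquad \mathrm{Im}\,H_j(\eta)=0\ \text{ for real }\eta,\\
H_j\circ F_j=\wt F_j\circ H_j,\qquad H_j\circ G_j=\wt G_j\circ H_j,\\
c_j\,u_jH_j'(1)=\wt c_j\,\big(u_{j-1}H_{j-1}'(0)\big)^{\lambda_j}.
\end{gathered}
\end{equation}
Taking Taylor coefficients in $\eta$, and real and imaginary parts, we get real analytic equations in $(\mu,\wt\mu,u)$. By Noetherianity, finitely many of them generate the rest.

Put $\wh u_j=\wh h_j(\eps_j)/\eps_j$. By Lemma~\ref{lem:trans},
$$
H_j\big(\eta,\mu,\wh\psi(\mu)\big)=\wh h_j(\eps_j\eta)\big/\wh h_j(\eps_j).
$$
So \eqref{eq:E1}--\eqref{eq:E3} show that $(\wh\psi,\wh u)$ solves \eqref{eq:artin}. Artin's theorem gives a real analytic solution $(\varphi,u)$ with the same $k$-jet. In particular, $\varphi$ is a local diffeomorphism.

\smallskip
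\emph{Step 2. Undoing the rescaling.} Put
$$
h_j(x,\mu)=u_j\eps_j\,H_j\big(x/\eps_j,\mu,\varphi(\mu)\big).
$$
This is a power series in $x$ with coefficients in $\R\{\mu\}[1/\eps_j]$. Its linear coefficient $\sigma=u_jH_j'(0)$ is analytic and positive. It conjugates $f_j$ to $\wt f_j$, so uniqueness of the formal linearization gives $h_j=\wt K_{j+1}^{-1}(\sigma K_{j+1})$. By \eqref{eq:poles}, its coefficients also lie in $\R\{\mu\}[1/\delta_{j+1}]$. They are therefore analytic, and $h_j\in\R[[x,\mu]]$.

The substitution $x=\eps_j\eta$ is injective on formal series. So \eqref{eq:artin} implies that $(h_j)$ is a formal conjugacy over $\varphi$. Propositions~\ref{prop:conv} and~\ref{prop:glue} finish the proof. \hfill$\Box$

\section{Appendix}

\noindent\emph{Proof of Proposition~\ref{prop:corner}.}
We drop the index $j$. By Dulac's normalization to finite order (see \cite{MM} and \cite[Chapter 5]{Ro}), the saddle is real analytically orbitally equivalent to
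\begin{equation}\label{eq:prep}
\xi\,\partial_\xi-\lambda\,\zeta\big(1+(\xi\zeta)^M\varrho(\xi,\zeta,\mu)\big)\partial_\zeta,\qquad |\xi|,|\zeta|<2,
\end{equation}
with $\varrho$ as small as we wish. The change of coordinates is analytic in $\mu$. For $M=1$ this holds near $\mu=0$, whatever the ratio. For arbitrary $M$ it holds near any $\mu^0$ with $\lambda(\mu^0)\notin\mathbb Q$.

On the orbit from $(\xi_0,1)$ to $\{\xi=1\}$ we have $|\xi\zeta|\le\xi_0^{2\kappa}$, with $\kappa>0$ independent of $M$. Integrating $d\log\zeta$ shows that the corner map of \eqref{eq:prep} is $\xi_0^\lambda(1+O(\xi_0^{\kappa M}))$. Thus
$$
d(x)=l\big(k(x)^\lambda(1+O(x^{\kappa M}))\big),
$$
where $k$ and $l$ are real analytic germs of diffeomorphisms that fix $0$. They are the regular transitions along the separatrices. For $M=1$ the estimate also holds for small complex $\mu$. This gives (1), by Cauchy's inequalities.

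The holonomies of \eqref{eq:prep} are linear up to order $M$. So $k(x)$ agrees with $k'(0)K(x)$, and $l(k'(0)^\lambda y)$ agrees with $L(y)$, up to order $M$. This gives the expansion of $d$, and that of $d^{-1}$ follows by inversion. It also shows that $K$ and $L$ are real for a dense set of real $\mu$, which completes (2). \hfill$\Box$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:glue}.}
We may assume $\varphi=\mathrm{id}$.

\smallskip
\emph{Step 1. Near the saddles.} By the theorem of Mattei and Moussu \cite{MM}, a conjugacy between the holonomies of the stable separatrices of two saddles with the same ratio extends to an orbital equivalence of the saddles. In the coordinates \eqref{eq:prep} with $M=1$, the extension preserves $\zeta$. It is obtained by lifting to the leaves a radial path and an arc of $|\zeta|=1$. The estimates only need $\mathrm{Re}\,\lambda>0$, so the extension is holomorphic in $\mu$; compare \cite{RC}. It is real for real data.

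Applying this to $h_{j-1}$, we get an equivalence $\Phi_j$ near $p_j$. It induces an analytic germ $h_j^*$ on $\Sigma_j$, which conjugates $g_j$ to $\wt g_j$ and satisfies $h_j^*\circ D_j=\wt D_j\circ h_{j-1}$. By Proposition~\ref{prop:corner}(1), \eqref{eq:E1} and \eqref{eq:E3}, the germs $h_j^*$ and $h_j$ have the same $1$-jet at $\eps_j$. When $\lambda_j$ is irrational, the only germ tangent to the identity at $\eps_j$ that commutes with $g_j$ is the identity. Such parameters are dense, so $h_j^*=h_j$.

\smallskip
\emph{Step 2. Gluing.} Cover $\Gamma\times\{0\}\subset\R^2\times\R^N$ by small neighborhoods of the saddles and by thin flow boxes along the rest of the $\gamma_j$, without triple intersections. Near $p_j$ we use $\Phi_j$. On the flow box of $\gamma_j$ we use the map that extends $h_j$ and preserves time. Denote all these maps by $\Phi_\alpha$, and the flow of $\wt X$ by $\wt X^{t}$. By Step~1, on overlaps we have $\Phi_\alpha=\wt X^{T_{\alpha\beta}}\circ\Phi_\beta$, with analytic functions $T_{\alpha\beta}$.

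Interpolate monotonically between $\Phi_j$ and $\Phi_{j+1}$ along the orbits in each flow box. This gives $C^\infty$ functions $T_\alpha$, zero near the saddles, with $T_\beta-T_\alpha=T_{\alpha\beta}$. The maps $\wt X^{T_\alpha}\circ\Phi_\alpha$ then glue to a $C^\infty$ family of embeddings of a neighborhood of $\Gamma$.

The additive Cousin problem is solvable for real analytic functions \cite{Ca,Gr}. So there are also analytic $T'_\alpha$ with $T'_\beta-T'_\alpha=T_{\alpha\beta}$. The differences $T_\alpha-T'_\alpha$ define one global smooth function. Approximate it by a polynomial $p$, in the $C^1$ norm on a compact neighborhood of $\Gamma\times\{0\}$. The maps $\wt X^{T'_\alpha+p}\circ\Phi_\alpha$ glue to an analytic family that preserves orbits and maps $\Gamma$ onto $\wt\Gamma$. It is $C^1$-close to a family of embeddings, so it is the required equivalence. \hfill$\Box$

\end{document}
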